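\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Automorphisms of blocks and varieties of simple modules]
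{On the automorphisms of blocks with homocyclic defect groups and the varieties of their simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a block of a finite group with homocyclic defect group, inertial quotient $E$ and cohomology variety $V/E$. We prove that the connected outer automorphism group of $B$ induces on $V/E$ exactly the centraliser of $E$ in $\GL(V)$, as Brou\'e's abelian defect group conjecture predicts. Hence the support variety of every simple $B$-module is invariant under this centraliser. For abelian $E$ it is a union of sums of eigenspaces. The proof uses neither a stable equivalence nor the classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Brou\'e \cite{Br} conjectured that a block with abelian defect groups has the same derived category as its Brauer correspondent. Rouquier \cite{Ro2} showed that the identity component $\Out^0$ of the outer automorphism group is preserved by derived equivalences, and by stable equivalences of Morita type between self-injective algebras. The conjecture therefore predicts that such a block has continuous symmetries which are invisible in the finite group. Kessar \cite{Ke} used these symmetries to prove the conjecture for blocks with defect group $C_3\times C_3$ and one simple module. For blocks with one simple module the conjecture has since been proved in general, by means of the classification of finite simple groups \cite{JZZ}.

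To transport automorphisms by Rouquier's theorem one needs a stable equivalence. Such equivalences are available for defect groups of rank at most two \cite{Ro1} and when the inertial quotient acts freely \cite{Pu2}, but not in general. Here we construct the automorphisms directly, and use them to study simple modules.

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $B$ be a block of a finite group algebra $kG$ with defect group $P\cong (C_q)^n$, where $q>1$ is a power of $p$ and $n\geq 1$. Thus $P$ is homocyclic; it may for instance be elementary abelian. Let $E$ be the inertial quotient and $\Omega=\Omega_1(P)$. The variety of the Hochschild cohomology ring of $B$ is $V/E$, where $V\cong k\otimes_{\mathbb F_p}\Omega$ as a $kE$-module (see Lemma \ref{image}). Each finitely generated $B$-module $M$ has a support variety in $V/E$, whose dimension is the complexity of $M$ \cite{SS}. We write $V(M)$ for its preimage in $V$.

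\begin{Theorem}\label{simple}
Let $M$ be a simple $B$-module, or a finitely generated $B$-module with $\Ext^1_B(M,M)=0$. Then $V(M)$ is stable under $C_{\GL(V)}(E)$. In particular:

(i) If $E$ is abelian, then $V(M)$ is a union of linear subspaces, each of which is a sum of eigenspaces of $E$.

(ii) If $M$ is not projective, then its complexity is at least the smallest multiplicity of a simple constituent of the $kE$-module $V$.
\end{Theorem}

So if $E$ acts by scalars, then all simple $B$-modules have complexity $n$. A periodic simple module can exist only if some constituent of $V$ has multiplicity one. Theorem \ref{simple} is deduced from the following result.

\begin{Theorem}\label{auto}
The groups $\Out^0(B)$ and $C_{\GL(V)}(E)$ induce the same group of automorphisms of $V/E$.
\end{Theorem}

The proof has three steps. We first define a Brauer construction for infinitesimal automorphisms. These do not fix any $p$-subgroup, so we use a generic shifted cyclic subgroup and allow it to move. We then show that the obstructions to extending infinitesimal automorphisms are detected in a nilpotent local block. This rests on the observation that obstruction classes are central for the Gerstenhaber bracket. Finally, we show that $\Out^0(B)$ acts linearly on $V/E$, and use the Brauer construction to compute this action to leading order.

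\begin{Remarks}
(i) Part (i) of Theorem \ref{simple} is sharp. For the principal block of $\SL_2(p^n)$, the space $V$ is the sum of $n$ eigenlines of $E$. The Frobenius twists of the simple module of dimension $p$ have the $n$ coordinate hyperplanes as their varieties. By Steinberg's tensor product theorem, every non-zero sum of eigenlines is the variety of a simple module.

(ii) By Theorem \ref{auto}, every cocharacter of $C_{\GL(V)}(E)$ has a positive multiple which comes from a $\mathbb Z$-grading of $B$. Gradings of this kind were predicted in \cite{Ro2}.

(iii) These results fall short of Brou\'e's conjecture: we obtain no equivalence of categories, and we do not determine the kernel of the action in Theorem \ref{auto}. Abelian defect groups which are not homocyclic are not covered. The hypothesis is essential to our proofs of Propositions \ref{inject} and \ref{leading}.

(iv) The obstruction theory for automorphisms goes back to Gerstenhaber \cite{Ge}; see also \cite{FGM, Li3}. Shifted subgroups are due to Dade and Carlson \cite{Ca}. Brauer maps in the Hochschild cohomology of blocks appear in \cite{PW}. The Batalin--Vilkovisky operator was applied to derivations of blocks in \cite{BKL}, and transfers of derivations are also used in \cite{ZZ}.
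\end{Remarks}

\section{Background results on blocks and Hochschild cohomology}

We identify the ring $\HH^*(kG)$ with $H^*(G,kG)$, where $G$ acts by conjugation. It has $\HH^*(B)$ as a direct factor. The symbol $\HH^\bullet$ means the even part if $p$ is odd and the whole ring if $p=2$.

Let $\sigma(a)$ be the coefficient of $1$ in $a\in kG$. The Batalin--Vilkovisky operator $\Delta$, of degree $-1$, is given on Hochschild cochains by
$$\sigma\big(\Delta f(a_1,\dots,a_{m-1})a_m\big)=\sum_{j=1}^m\pm\,\sigma\big(f(a_j,\dots,a_m,a_1,\dots,a_{j-1})\big).$$
It respects blocks, and $\sigma(\Delta(\delta)a)=\sigma(\delta(a))$ for a derivation $\delta$. By \cite{Tr}, for $\delta\in\HH^1$ and $\zeta\in\HH^2$ the Gerstenhaber bracket satisfies
\begin{equation}\label{bv}
\pm[\delta,\zeta]=\Delta(\delta\zeta)-\Delta(\delta)\zeta+\delta\Delta(\zeta).
\end{equation}

For an elementary abelian $p$-subgroup $U$ of $G$, let $\pr_U:kG\to kC_G(U)$ be the projection along $k[G\setminus C_G(U)]$. It is a map of $kC_G(U)$-bimodules, and it agrees with the Brauer homomorphism $\Br_U$ on $(kG)^U$.

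\begin{Lemma}\label{mult}
Let $U\leq H\leq C=C_G(U)$.

(i) If $L\leq H$ does not contain $U$, then $\Tr_L^H$ is zero on $H^*(L,kC)$.

(ii) The map $\pr_U:H^*(H,kG)\to H^*(H,kC)$ is a ring homomorphism.
\end{Lemma}

\begin{proof}
(i) We have $LU=L\times U_0$ with $U_0\neq1$ a subgroup of $U$, acting trivially on $kC$. Restriction from $LU$ to $L$ is therefore surjective, and $\Tr_L^{LU}\circ\res=|U_0|=0$.

(ii) Put $N=k[G\setminus C]$, a $kC$-subbimodule of $kG$. It suffices to show that the composite $N\otimes N\to kG\to kC$ is zero in cohomology. Now $N\otimes N$ is a permutation module whose point stabilisers do not contain $U$. Its cohomology is spanned by transfers from these stabilisers, so (i) applies.
\end{proof}

Fix a maximal $B$-Brauer pair $(P,e_P)$, and let $(U,e_U)$ be its subpair at $U\leq\Omega$. Put $B_U=kC_G(U)e_U$, $e=e_\Omega$ and $D=B_\Omega$. We use the following facts; see \cite{Li4} for the first two.

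\begin{itemize}
\item[(B1)] The group $E$ has order prime to $p$, acts faithfully on $\Omega$, and equals $N_G(\Omega,e)/C_G(\Omega)$. Each $B_U$ is a block with defect group $P$, and $D$ is nilpotent.
\item[(B2)] There is an idempotent $i\in B^P$ (a source idempotent) such that $\Br_U(i)=\Br_U(i)e_U$ for all $U\leq\Omega$, and $\Tr_P^G(i)$ is a unit of $Z(B)$.
\item[(B3)] By \cite{Pu1}, $D$ is a full matrix algebra over $\Lambda=Z(D)$, and there is an isomorphism $\Lambda\cong kP$ sending $ze$ to $z$ for $z\in\Omega$.
\item[(B4)] By \cite{Li1, Li2}, the map $F\mapsto \Tr_P^G(i)^{-1}\Tr_P^G(iF)$ is an injective ring homomorphism $H^*(P,k)^E\to\HH^*(B)$, and it is an isomorphism modulo nilpotent elements.
\end{itemize}

Define
$$\pi_U:\HH^*(B)\to\HH^*(B_U),\qquad \pi_U(\eta)=e_U\pr_U(\res^G_{C_G(U)}\eta),$$
and put $\pi=\pi_\Omega$. On Hochschild cochains, $\pi_U$ restricts the arguments and projects the values. The formula for $\Delta$ shows that $\pi_U$ commutes with $\Delta$. By Lemma \ref{mult}, $\pi_U$ is a ring homomorphism. The same lemma shows that for $U\leq U'\leq\Omega$, the map $\pi_{U'}$ is $\pi_U$ followed by the map $\pi_{U'}$ of the block $B_U$.

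\begin{Lemma}\label{support}
Let $\eta\in\HH^*(B)$. The class $i\cdot\res_P^G\eta\in H^*(P,kG)$ is a sum of transfers from subgroups $Q\leq P$ with the following property: $\pi_U(\eta)\neq0$ for every $U\leq\Omega\cap Q$. If $G$ has a central subgroup $U_0\leq \Omega$, these $Q$ can be taken to contain $U_0$.
\end{Lemma}

\begin{proof}
Decompose $H^*(P,kG)$ according to the $P$-orbits on $G$. The component at the orbit of $g$ consists of transfers from $Q=C_P(g)$. If $\pi_U(\eta)=0$, then by Lemma \ref{mult} and (B2),
$$\pr_U(i\cdot\res\eta)=\Br_U(i)\,\res\pi_U(\eta)=0.$$
So the components with $U\leq C_P(g)$ vanish.
\end{proof}

The group $E$ acts on $\Lambda$. Choose an $E$-stable complement $X$ to $J(\Lambda)^2$ in $J(\Lambda)$, with basis $x_1,\dots,x_n$. Then
$$\Lambda=k[x_1,\dots,x_n]/(x_1^q,\dots,x_n^q).$$
The $(q/p)$-th powers in $\Lambda$ form the subalgebra $k\Omega e$, which we identify with $k\Omega$. Put $y_j=x_j^{q/p}$. The span $Y$ of the $y_j$ is an $E$-stable complement to $J(k\Omega)^2$ in $J(k\Omega)$, so $Y\cong k\otimes_{\mathbb F_p}\Omega$.

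There is an $E$-equivariant ring isomorphism $\HH^*(D)\cong\Lambda\otimes\Ext^*_\Lambda(k,k)$. Let $\xi_j\in\Ext^1_\Lambda(k,k)$ be dual to $x_j$, and let $u_j\in \HH^2(D)$ be the class of the first-order deformation $x_j^q=\eps$. If $q>2$, then $\Ext_\Lambda^*(k,k)$ is exterior on the $\xi_j$ and polynomial on the $u_j$. If $q=2$, it is polynomial on the $\xi_j$, and $u_j=\xi_j^2$. Let $S$ be the polynomial ring on the $u_j$ if $q>2$, and on the $\xi_j$ if $q=2$. Thus $S$ is the reduced quotient of $\HH^\bullet(D)$. We define $V$ by $S=k[V]$.

The $kE$-modules $X$, $Y$ and $V$ are Frobenius twists of each other. Since $Y$ is defined over $\mathbb F_p$, they are isomorphic.

\begin{Lemma}\label{image}
(i) The image of $\pi$ is $\HH^*(D)^E$.

(ii) The map $\pi$ induces an isomorphism from the reduced quotient of $\HH^\bullet(B)$ onto $S^E$.

(iii) Some non-nilpotent element of $\HH^\bullet(B)$ annihilates $\Ker\pi$.
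\end{Lemma}

\begin{proof}
(i) The image is clearly $E$-invariant. Let $C=C_G(\Omega)$ and $x\in H^*(C,D)$. By the Mackey formula, $\pi$ maps the $B$-component of $\Tr_C^G(x)$ to
$$\sum_{g\in C\backslash G/C} e\,\Tr_{C\cap{}^gC}^{C}\big(\pr_\Omega\res {}^gx\big).$$
By Lemma \ref{mult}, the term at $g$ vanishes unless $\Omega\leq{}^gC$ and $\Br_\Omega({}^ge)\neq0$. These conditions force $\Omega$ to be conjugate in ${}^gC$ to a subgroup of ${}^gP$, and hence $\Omega={}^g\Omega$. So the sum is $\sum_{w\in E}{}^wx$. Since $|E|$ is invertible in $k$, (i) follows.

(ii) By (B4), the reduced quotient of $\HH^\bullet(B)$ is a domain of Krull dimension $n$. By (i) it maps onto $S^E$, which has the same dimension.

(iii) Let $F\in H^*(P,k)^E$ be the product of the first Chern classes of the linear characters of $P$ which are non-trivial on $\Omega$. It is not nilpotent, and it restricts to zero on every subgroup not containing $\Omega$. If $\pi(\eta)=0$, then Lemma \ref{support} gives $\Tr_P^G(iF)\eta=\Tr_P^G(F\cdot i\res\eta)=0$. By (B4), $\Tr_P^G(iF)$ is not nilpotent.
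\end{proof}

\section{A Brauer construction for infinitesimal automorphisms}

In this section $R$ is a finite-dimensional commutative local $k$-algebra with maximal ideal $\m$. An \emph{infinitesimal automorphism} of a finite-dimensional algebra $A$ over $R$ is an $R$-algebra automorphism $\varphi$ of $R\otimes A$ which is the identity modulo $\m$.

Let $R'\to R$ be a small extension, that is, a surjection of such algebras whose kernel $k\eps$ has dimension one. Let $\tilde\varphi$ be an $R'$-linear lift of $\varphi$. Then
$$\tilde\varphi(a)\tilde\varphi(a')-\tilde\varphi(aa')=\eps\, c(a,a')\qquad(a,a'\in A)$$
for a Hochschild cocycle $c$. Its class $\ob(\varphi)\in\HH^2(A)$ vanishes if and only if $\varphi$ lifts to an automorphism over $R'$. It is unchanged when $\varphi$ is composed with conjugation by an element of $1+\m\otimes A$. Let $\Ob(A)\subseteq\HH^2(A)$ be the span of all these classes, for all $R'\to R$ and $\varphi$.

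\begin{Lemma}\label{central}
We have $[\Ob(A),\HH^*(A)]=0$.
\end{Lemma}

\begin{proof}
Let $\mu$ be the multiplication of $A$. Conjugation by $\tilde\varphi$ preserves the bracket of cochains and carries $\mu$ to $\mu+\eps c$. Let $h$ be a cocycle of $A$. Its conjugate by $\varphi^{-1}$ is an $R$-linear combination of cocycles of $A$, and so lifts to an $R'$-linear combination $h'$ of cocycles. Conjugation by $\tilde\varphi$ carries $h'$ to $h+\eps h''$ for some cochain $h''$. From $[\mu,h']=0$ we get $[\mu+\eps c,h+\eps h'']=0$. Thus $[c,h]=-[\mu,h'']$ is a coboundary.
\end{proof}

Let $1\neq U\leq\Omega$ and put $C=C_G(U)$, $N=k[G\setminus C]$ and $\pr=\pr_U$. Call $\tau\in J(kU)$ \emph{generic} if its image $v$ in $J(kU)/J(kU)^2=k\otimes_{\mathbb F_p}U$ does not lie in $k\otimes U_0$ for any proper subgroup $U_0$ of $U$. Generic elements exist, satisfy $\tau^p=0$, and are central in $kC$.

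\begin{Lemma}\label{free}
If $\tau$ is generic, then $N$ is a free $k[\theta]/(\theta^p)$-module, where $\theta$ acts as $\ad\tau$.
\end{Lemma}

\begin{proof}
View $kG$ as a $k[U\times U]$-module. Then $\ad\tau$ is the action of an element of the radical with linear part $(v,v)$. The summand $k[UgU]$ is the permutation module on the cosets of $Q=\{(z,g^{-1}zg):z\in U\cap{}^gU\}$. By \cite{Ca}, it is free over $k[\theta]/(\theta^p)$ unless $(v,v)\in k\otimes Q$. In that case $v\in k\otimes(U\cap{}^gU)$, so $g$ normalises $U$; and $g$ fixes $v$, so $g$ centralises $U$.
\end{proof}

\begin{Proposition}\label{brauer}
Let $\tau$ be generic and let $\varphi$ be an infinitesimal automorphism of $kG$ over $R$. After composing $\varphi$ with conjugation by an element of $1+\m\otimes kG$, we may assume that $\tau'=\varphi(\tau)$ lies in $R\otimes Z(kC)$. The following then hold.

(i) The restriction $\bar\varphi$ of $\pr\circ\varphi$ to $R\otimes kC$ is an infinitesimal automorphism of $kC$.

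(ii) If $z\in R\otimes kG$ commutes with $\tau$, then $\pr\varphi(z)=\bar\varphi(\pr z)$.

(iii) For every small extension of $R$, we have $\ob(\bar\varphi)=\pr\res^G_C\ob(\varphi)$.
\end{Proposition}

\begin{proof}
We argue by induction on $\dim_kR$. Choose $0\neq\eps\in\m$ with $\eps\m=0$. We may assume that
$$\varphi(\tau)=\tau_0+\eps(a+a'),\qquad \tau_0\in R\otimes Z(kC),\quad a\in kC,\quad a'\in N.$$
The $N$-component of $\varphi(\tau)^p=0$ is $\eps(\ad\tau)^{p-1}(a')$. By Lemma \ref{free}, $a'=[\tau,w]$ for some $w\in N$. Conjugating by $1+\eps w$, we may assume that $a'=0$. For $c\in kC$ we now have $0=\pr[\varphi(\tau),\varphi(c)]=\eps[a,c]$. Hence $a\in Z(kC)$, which proves the first statement.

Put $\theta=\ad\tau'$. This is a derivation with $\pr\circ\theta=0$ and $\theta^p=0$. By Lemma \ref{free}, $R\otimes N$ is free over $R[\theta]/(\theta^p)$. For $c\in kC$ write $\varphi(c)=\bar\varphi(c)+\nu(c)$, with $\nu(c)\in\m\otimes N$. Since $\varphi(c)$ commutes with $\tau'$, we have $\theta\nu(c)=0$. By freeness, $\nu(c)=\theta^{p-1}\omega(c)$ for a linear map $\omega:kC\to\m\otimes N$. Therefore
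\begin{equation}\label{parts}
\pr\big(\nu(c)\nu(c')\big)=\pm\pr\big(\omega(c)\,\theta^{p-1}\nu(c')\big)=0.
\end{equation}
Applying $\pr$ to $\varphi(c)\varphi(c')=\varphi(cc')$ gives (i).

In (ii), write $z=\pr z+(\ad\tau)^{p-1}(w)$. The image of the second term under $\varphi$ is $\theta^{p-1}\varphi(w)$, which is killed by $\pr$.

For (iii), let $R'\to R$ be a small extension with kernel $k\eps$, and let $\m'$ be the maximal ideal of $R'$. Lift $\tau'$ to $R'\otimes Z(kC)$, and let $\tilde\theta$ be the corresponding inner derivation. Lift $\omega$ to $\tilde\omega:kC\to\m'\otimes N$, and put $\tilde\nu=\tilde\theta^{p-1}\tilde\omega$. Choose a linear lift $\psi$ of $\bar\varphi$, and a linear lift $\tilde\varphi$ of $\varphi$ which equals $\psi+\tilde\nu$ on $kC$. The values of $\tilde\theta\tilde\nu$ lie in $\eps\otimes N$, and $\eps\m'=0$. So \eqref{parts} also holds for the lifts. It follows that
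$$\pr\big(\tilde\varphi(c)\tilde\varphi(c')-\tilde\varphi(cc')\big)=\psi(c)\psi(c')-\psi(cc')$$
for $c,c'\in kC$, as required.
\end{proof}

An infinitesimal automorphism of $B$ extends to $kG$ as the identity on the other blocks, and $\bar\varphi$ preserves the blocks of $kC$. Hence
\begin{equation}\label{obmap}
\pi_U(\Ob(B))\subseteq\Ob(B_U).
\end{equation}
Passing to the limit, the first statement and parts (i) and (ii) also hold for $R=k[[t]]$. If $\varphi\equiv1+t\delta \pmod{t^2}$, then on $B_U$ we have $\bar\varphi\equiv1+t\bar\delta\pmod{t^2}$, where $\bar\delta$ is a derivation in the class $\pi_U(\delta)$.

\section{Integrable derivations}

\begin{Lemma}\label{unit}
Let $\xi:P\to\mathbb F_p$ be a homomorphism and let $g\in P$ with $\xi(g)=1$. Put $\delta=\Tr_P^G(ig\xi)\in\HH^1(B)$. Then $\Delta(\delta)$ is a unit of $Z(B)$.
\end{Lemma}

\begin{proof}
The class $g\xi$ is that of the derivation $\delta_0$ of $kP$ with $\delta_0(h)=\xi(h)gh$ for $h\in P$. Note that $\sigma(\delta_0(a))=-\sigma(ga)$ for $a\in kP$.

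Using coset representatives, identify the endomorphisms of the right $kP$-module $kG$ with matrices over $kP$. Let $\rho(a)$ be left multiplication by $a\in kG$, and let $\iota$ be right multiplication by $i$. Let $\delta_0$ act entrywise on matrices, and let $\sigma'$ be the matrix trace followed by $\sigma$. The cochain formula for the transfer shows that $\delta$ is represented by the derivation with
$$\sigma(a'\delta(a))=\sigma'\big(\iota\rho(a')\,\delta_0(\rho(a))\big).$$
Since $\iota$ is an idempotent, $\delta_0(\iota)=\iota\delta_0(\iota)(1-\iota)+(1-\iota)\delta_0(\iota)\iota$. Since $\rho(a)$ commutes with $\iota$, we get $\sigma'(\delta_0(\iota)\rho(a))=0$. Therefore
$$\sigma(\delta(a))=\sigma'\big(\delta_0(\iota\rho(a))\big)=-\sigma'(g\iota\rho(a))=-\sigma\big(\Tr_P^G(ig)\,a\big).$$
So $\Delta(\delta)=-\Tr_P^G(ig)$. The image of $\Tr_P^G(i(g-1))$ under $\Br_P$ lies in the nilpotent ideal $J(kP)kC_G(P)$. Hence this element lies in the radical of the local ring $Z(B)$, and the lemma follows from (B2).
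\end{proof}

\begin{Proposition}\label{inject}
The restriction of $\pi$ to $\Ob(B)$ is injective.
\end{Proposition}

\begin{proof}
Suppose that $0\neq\zeta\in\Ob(B)$ and $\pi(\zeta)=0$. Choose $U\leq\Omega$ maximal with $\pi_U(\zeta)\neq0$, so that $U\neq\Omega$. By \eqref{obmap}, we may replace $B$ by $B_U$ and $\zeta$ by $\pi_U(\zeta)$. Then $U$ is central in $G$, and $\zeta$ belongs to
$$I=\bigcap_{U<U'\leq\Omega}\Ker\pi_{U'}.$$
Since the maps $\pi_{U'}$ commute with $\Delta$, also $\Delta(\zeta)\in I$.

Let $\chi:\Omega\to\mathbb F_p$ be a non-zero homomorphism vanishing on $U$, and put $\xi(h)=\chi(h^{q/p})$ for $h\in P$. As $P$ is homocyclic, $\xi\neq0$. Moreover, $\xi$ vanishes on every subgroup $Q\leq P$ with $\Omega\cap Q=U$. Define $\delta$ as in Lemma \ref{unit}.

For $\eta\in I$, Lemma \ref{support} shows that $i\cdot\res\eta$ is a sum of transfers from such subgroups $Q$. Hence
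$$\delta\eta=\Tr_P^G(g\xi\cdot i\res\eta)=0.$$
In particular $\delta\zeta=0$ and $\delta\Delta(\zeta)=0$. By Lemma \ref{central}, $[\delta,\zeta]=0$. Now \eqref{bv} gives $\Delta(\delta)\zeta=0$, contradicting Lemma \ref{unit}.
\end{proof}

We identify $\HH^1(D)$ with $\Der(\Lambda)$ by restricting derivations to the centre. Every linear endomorphism of $X$ extends uniquely to a derivation of $\Lambda$.

\begin{Proposition}\label{integrate}
Let $\alpha\in\End_{kE}(X)$. There is an automorphism $\varphi\equiv1+t\delta\pmod{t^2}$ of the $k[[t]]$-algebra $k[[t]]\otimes B$ such that $\pi(\delta)$ is the derivation extending $\alpha$.
\end{Proposition}

\begin{proof}
Put $f=\dim_kX^E$. We first bound $\Ob(B)$. Up to an inner automorphism, an infinitesimal automorphism of $D$ is induced by one of $\Lambda$, say $\psi$. Lift $\psi(x_j)$ to $a_j\in R'\otimes\Lambda$. Then $a_j^q=\eps c_j$, and up to sign $\ob(\psi)=\sum_jc_ju_j$. Here $c_j\in k$, because $J(\Lambda)$ consists of elements with $q$-th power zero. So $\Ob(D)$ lies in the span of the $u_j$. By \eqref{obmap}, $\pi(\Ob(B))$ lies in the $E$-fixed part of this span, which has dimension $f$. By Proposition \ref{inject}, $\dim_k\Ob(B)\leq f$.

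The completed local ring of the automorphism group scheme of $B$ at the identity has the form $k[[z_1,\dots,z_r]]/\mathfrak a$. Here $r=\dim_k\Der(B)$ and $\mathfrak a\subseteq\mathfrak n^2$, where $\mathfrak n=(z_1,\dots,z_r)$. Each non-zero linear form on $\mathfrak a/\mathfrak n\mathfrak a$ defines a small extension along which a sufficiently high truncation of the universal automorphism does not lift. The obstruction depends linearly on the form. So $\mathfrak a$ is generated by at most $\dim_k\Ob(B)$ elements, and Krull's theorem gives
$$\dim\Aut(B)\geq r-f.$$

Let $\mathfrak g\subseteq\Der(B)$ be the Lie algebra of the reduced, hence smooth, group $\Aut(B)$. Its elements are exactly the derivations tangent to automorphisms over $k[[t]]$. Let $\mathfrak g'$ consist of those $\delta\in\Der(B)$ for which $\pi(\delta)$ preserves $J(\Lambda)$. By Lemma \ref{image}(i), $\mathfrak g'$ has codimension $f$ in $\Der(B)$.

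If $\delta$ is tangent to $\varphi$, then $\bar\varphi$ induces an automorphism of $k[[t]]\otimes\Lambda$. This preserves the nilradical $k[[t]]\otimes J(\Lambda)$, so $\delta\in\mathfrak g'$. Thus $\mathfrak g\subseteq\mathfrak g'$, and the dimension estimate gives $\mathfrak g=\mathfrak g'$. By Lemma \ref{image}(i) again, the derivation extending $\alpha$ is $\pi(\delta)$ for some $\delta\in\mathfrak g'$.
\end{proof}

\section{The action on the cohomology variety}

From now on $\Aut(B)$ is the reduced algebraic group and $\Aut^0(B)$ is its identity component. It acts on $\HH^*(B)$, with inner automorphisms acting trivially. By Lemma \ref{image}(ii) it acts on the graded ring $S^E$. Put $L=C_{\GL(V)}(E)$ and $R=k[[t]]$. A \emph{reflection hyperplane} is a hyperplane of $V$ fixed pointwise by a non-trivial element of $E$.

\begin{Lemma}\label{mirror}
The image in $V/E$ of each reflection hyperplane is stable under $\Aut^0(B)$.
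\end{Lemma}

\begin{proof}
The non-trivial eigenvalue of a reflection is its determinant, which lies in $\mathbb F_p^\times$. So we may assume that $p$ is odd. Let $\mathcal Z$ be the set of points of $V/E$ at which the $\HH^\bullet(B)$-module $\HH^{\mathrm{odd}}(B)$ cannot be generated locally by $n$ elements. It is closed and $\Aut(B)$-stable.

Let $v\in V$, with stabiliser $E_v$. The completion of $\HH^*(D)^E$ at the image of $v$ is the ring of $E_v$-invariants in
$$\Lambda\otimes\textstyle\bigwedge(\xi_1,\dots,\xi_n)\otimes\widehat S_v.$$
If $E_v=1$, the odd part is generated by $\xi_1,\dots,\xi_n$. Together with Lemma \ref{image}(i) and (iii), this shows that $\mathcal Z\neq V/E$.

Now let $v$ be a general point of a reflection hyperplane. Then $E_v$ is cyclic, of order $s>1$ say. In suitable coordinates a generator multiplies $x_1$ by a primitive $s$-th root of unity $\lambda\in\mathbb F_p$, multiplies $\xi_1$ and $u_1$ by $\lambda^{-1}$, and fixes the other variables. The $n+1$ invariants
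$$x_1\xi_1,\quad u_1^{s-1}\xi_1,\quad \xi_2,\ \dots,\ \xi_n$$
are part of a minimal generating set of the odd part. Since $\pi$ maps onto $\HH^*(D)^E$, the image of $v$ lies in $\mathcal Z$.

So the image of the hyperplane is an irreducible component of $\mathcal Z$, and a connected group preserves it.
\end{proof}

\begin{Lemma}\label{linear}
Let $\varphi$ be an automorphism of $R\otimes B$ which is the identity modulo $t$. Its action on $R\otimes S^E$ is induced by an element $g_\varphi\in L(R)$ with $g_\varphi\equiv1\pmod t$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be the induced automorphism of $R\otimes S^E$. We work over $R_N=R/(t^N)$ for arbitrary $N$. The field of fractions $K$ of $S$ is separable over that of $S^E$. So $\gamma$ extends uniquely to an automorphism of $R_N\otimes K$ which is the identity modulo $t$.

We claim that $\gamma(S)\subseteq R_N\otimes S_{\mathfrak p}$ for each prime $\mathfrak p$ of $S$ of height one. If $S$ is \'etale over $S^E$ at $\mathfrak p$, this is clear. Otherwise $\mathfrak p=(w)$ defines a reflection hyperplane, whose pointwise stabiliser $E_0$ is cyclic of order $s$ prime to $p$. Then $S=S^{E_0}[w]$, and $S^{E_0}$ is \'etale over $S^E$ at the prime $(w^s)$. Hence $\gamma(S^{E_0})\subseteq R_N\otimes S_{\mathfrak p}$. By Lemma \ref{mirror}, $\gamma(w^s)=w^sa$ with $a\in 1+tR_N\otimes S_{\mathfrak p}$. The element $a$ has a unique $s$-th root congruent to $1$ modulo $t$, and $\gamma(w)=wa^{1/s}$. This proves the claim.

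As $S$ is normal, $\gamma(S)\subseteq R_N\otimes S$. By uniqueness, the extension commutes with $E$ and with the scalars acting on $V$. It is therefore given by an element of $L(R_N)$. These elements are compatible as $N$ varies.
\end{proof}

For a matrix $A$ and a power $m$ of $p$, let $A^{(m)}$ be the matrix obtained by raising all entries to the power $m$. Put $d=p$ if $q>2$, and $d=1$ if $q=2$. Put $m=dq/p$. We use the basis $x_j$ of $X$, and the generators of $S$ as coordinates on $V$. Then $\alpha\mapsto\alpha^{(m)}$ is a bijection $\End_{kE}(X)\to\End_{kE}(V)$.

\begin{Proposition}\label{leading}
Let $\alpha$ and $\varphi$ be as in Proposition \ref{integrate}. Then
$$g_\varphi\equiv1+t^m\alpha^{(m)}\pmod{t^{m+1}}.$$
\end{Proposition}

\begin{proof}
Let $h\in R\otimes\HH^\bullet(B)$ be homogeneous of positive degree, and let $a\in R\otimes kG$ with $a^p=0$. Restrict $h$ along the map $R[T]/(T^p)\to R\otimes kG$ sending $T$ to $a$. Using the periodic bimodule resolution of $R[T]/(T^p)$, we obtain a class
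$$h(a)\in\Ker(\ad a)/\mathrm{Im}\,(\ad a)^{p-1}.$$
By naturality, $(\varphi h)(\varphi(a))=\varphi(h(a))$.

If $a\in R\otimes Z(kC_G(\Omega))$, then $e\pr_\Omega h(a)=\pi(h)(ae)$, and this lies in $R\otimes\Lambda$. Let $h[a]\in R$ be its image modulo $R\otimes J(\Lambda)$. Suppose that $ae\in R\otimes J(k\Omega)$, with linear part $\sum_jv_jy_j$. In the deformation $x_j^q=\eps$ we have $(ae)^p=\eps v_j^p$. So $u_j$ takes the value $v_j^p$, and for $q=2$ the class $\xi_j$ takes the value $v_j$. Nilpotent classes take the value $0$. Hence
\begin{equation}\label{value}
h[a]=\bar h(v_1^d,\dots,v_n^d),
\end{equation}
where $\bar h$ is the image of $h$ in $R\otimes S^E$.

Let $\tau=\sum_jv_jy_j\in J(k\Omega)$ be generic, and put $w=(v_1^d,\dots,v_n^d)\in V$. Apply Proposition \ref{brauer} with $U=\Omega$. The inner modification of $\varphi$ does not change $g_\varphi$. The automorphism $\bar\varphi$ preserves $R\otimes J(\Lambda)$. Let $A$ be its matrix on $R\otimes J(\Lambda)/J(\Lambda)^2$. The matrix $A$ may depend on $\tau$, but
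$$A\equiv1+t\alpha\pmod{t^2}.$$

Since $\bar\varphi(y_j)=\bar\varphi(x_j)^{q/p}$, the element $\tau'e=\bar\varphi(\tau e)$ lies in $R\otimes J(k\Omega)$. Its linear part has coordinate vector $A^{(q/p)}v$. By naturality and Proposition \ref{brauer}(ii), we have $(\varphi h)[\tau']=h[\tau]$. By \eqref{value}, this says that
$$\bar h\big(g_\varphi^{-1}A^{(m)}w\big)=\bar h(w)$$
for all $h$. So the $R$-points $g_\varphi^{-1}A^{(m)}w$ and $w$ of $V$ have the same image in $V/E$. They are congruent modulo $t$. Since $\tau$ is generic, $w$ has trivial stabiliser in $E$, so $V\to V/E$ is \'etale at $w$. The two points are therefore equal, and
$$g_\varphi w=A^{(m)}w\equiv w+t^m\alpha^{(m)}w\pmod{t^{m+1}}.$$
The vectors $w$ arising from generic elements $\tau$ span $V$. The result follows.
\end{proof}

\section{Proof of Theorem \ref{auto} and Theorem \ref{simple}}

\begin{proof}[Proof of Theorem \ref{auto}]
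Let $\bar L$ be the image of $L$ in the algebraic group of graded automorphisms of $S^E$. It is a closed subgroup. By Lemma \ref{linear}, every $R$-point of $\Aut^0(B)$ through the identity maps into $\bar L$. Since $\Aut^0(B)$ is smooth and irreducible, a regular function vanishing on all these points is zero. So the image of $\Aut^0(B)$ is contained in $\bar L$.

Let $\Gamma$ be the preimage in $L$ of this image, with its reduced structure. It is a smooth closed subgroup of $L$, and $g_\varphi\in\Gamma(R)$ for every $\varphi$ as in Lemma \ref{linear}. The first non-zero coefficient of $g_\varphi-1$ lies in the Lie algebra of $\Gamma$. By Propositions \ref{integrate} and \ref{leading}, this Lie algebra is all of $\End_{kE}(V)$. The group $L$ is a product of general linear groups, so it is connected. Hence $\Gamma=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
In each dimension there are only finitely many isomorphism classes of modules of either kind. For modules without self-extensions, this holds because their orbits in the module variety are open. The connected group $\Aut^0(B)$ permutes these finitely many orbits, and so fixes each of them. Twisting a module by an automorphism of $B$ moves its support variety by the induced automorphism of $V/E$. So the support variety of $M$ is stable under $\Aut^0(B)$. By Theorem \ref{auto}, $V(M)$ is stable under $L$.

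(i) If $E$ is abelian, then $L=\prod_\chi\GL(V_\chi)$, where the $V_\chi$ are the eigenspaces of $E$. This group has finitely many orbits on $V$, and their closures are the sums of eigenspaces.

(ii) Write $V=\bigoplus_WW\otimes k^{m_W}$, where $W$ runs over the simple constituents of $V$. Then $L=\prod_W\GL_{m_W}(k)$. If $M$ is not projective, then $V(M)$ contains a vector with a non-zero component in some $W\otimes k^{m_W}$. The $L$-orbit of this vector projects onto $k^{m_W}\setminus\{0\}$. Hence $\dim V(M)\geq m_W$.
\end{proof}

\end{document}
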